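# A short proof of concentration of linear forms of singular vectors under Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tilde A=A+X$, where $A\in\mathbb R^{m\times n}$ is fixed and $X$ has i.i.d. $\mathcal N(0,\tau^2)$ entries. Koltchinskii and Xia used perturbation series to study the concentration and the bias of the spectral projectors and singular vectors of $\tilde A$. We give an elementary argument that needs no series. It proves their concentration theorem and their general bias bound in full. Their refined bias bound and their theorem on linear forms turn out to be false as stated for some rectangular matrices, because a term of order $\tau^2|m-n|/\mu_k^2$ is missing, $\mu_k$ being the singular value under study. We prove these two statements in exactly the range of parameters where they are true, which includes all square matrices. For arbitrary $m,n$, we obtain the announced rate for linear forms, and the rate $\sqrt{\log(m+n)/(m\vee n)}$ for components, with separate bias factors for the left and right singular vectors.

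## 1. Introduction and main results

Spectral methods in statistics often require control of a single coordinate, or another linear form, of a singular vector of a noisy matrix. Koltchinskii and Xia [9] studied this problem for Gaussian noise and a signal of arbitrary rank, adapting the method of Koltchinskii and Lounici [8]. They expand a Riesz integral into a series, prove a Lipschitz bound for a truncation of its remainder, and estimate the expectation of the series term by term. Xia and Zhou [15] applied the same method to Gram matrices. For low rank signals, Li et al. [11], Agterberg [1] and Wang [14] allow much smaller spectral gaps, with bounds that involve the rank and logarithmic factors. The purpose of this paper is to give short proofs in the full setting of [9], and to correct two of the statements made there.

We first fix notation. We write $K_1\lesssim K_2$ if $K_1\le CK_2$ for an absolute constant $C$, and $K_1\asymp K_2$ if this holds in both directions. A subscript $\gamma$ lets the constants depend on $\gamma$. Euclidean and operator norms are written $\|\cdot\|$, the Hilbert–Schmidt norm is $\|\cdot\|_2$, and the maximum norm of a vector is $\|\cdot\|_\infty$. A prime denotes transposition, $u\otimes v:=uv'$, and $P^\perp:=I-P$. For $H\in\mathbb R^{m\times n}$, put
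$$
\Lambda(H):=\begin{pmatrix}0&H\\H'&0\end{pmatrix},\qquad J:=\begin{pmatrix}I_m&0\\0&-I_n\end{pmatrix}.
$$
Then $\|\Lambda(H)\|=\|H\|$, $\|\Lambda(H)\|_2=\sqrt2\|H\|_2$ and $J\Lambda(H)J=-\Lambda(H)$.

Let $X$ have i.i.d. $\mathcal N(0,\tau^2)$ entries, $\tau>0$, and take singular value decompositions
$$
A=\sum_{i=1}^{m\wedge n}\sigma_i(u_i\otimes v_i),\qquad \tilde A=A+X=\sum_{i=1}^{m\wedge n}\tilde\sigma_i(\tilde u_i\otimes\tilde v_i),
$$
with non-increasing singular values. Almost surely the $\tilde\sigma_i$ are positive and distinct. Let $\mu_1>\dots>\mu_d>0$ be the distinct nonzero values among the $\sigma_i$. With $\mu_0:=\infty$ and $\mu_{d+1}:=0$, set
$$
\Delta_k:=\{i:\sigma_i=\mu_k\},\qquad \nu_k:=\operatorname{card}(\Delta_k),\qquad \bar g_k:=\min(\mu_{k-1}-\mu_k,\ \mu_k-\mu_{k+1}).
$$

Put $B:=\Lambda(A)$, $\Gamma:=\Lambda(X)$ and $\tilde B:=B+\Gamma$. The vectors
$$
\theta_i:=\frac1{\sqrt2}\binom{u_i}{v_i},\qquad\theta_{-i}:=J\theta_i
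$$
are orthonormal eigenvectors of $B$ with eigenvalues $\sigma_i$ and $-\sigma_i$. Define $\tilde\theta_i$ from $\tilde u_i,\tilde v_i$ in the same way, and let
$$
P_k:=\sum_{i\in\Delta_k}\theta_i\otimes\theta_i,\qquad P_{-k}:=JP_kJ,\qquad \tilde P_k:=\sum_{i\in\Delta_k}\tilde\theta_i\otimes\tilde\theta_i .
$$
We have $\bar g_k\le\mu_k$, and every eigenvalue of $B$ other than $\mu_k$ is at distance at least $\bar g_k$ from $\mu_k$. As in [9], the gap assumption is
$$
\mathbb E\|X\|\le(1-\gamma)\frac{\bar g_k}{2}\quad\text{for some }\gamma\in(0,1).\tag{1.1}
$$
It implies $\tau\sqrt{m\vee n}\lesssim\bar g_k$.

**Theorem 1.1.** *Assume (1.1), and let $x,y\in\mathbb R^{m+n}$ and $t\ge1$. With probability at least $1-e^{-t}$,*
$$
\big|\langle(\tilde P_k-\mathbb E\tilde P_k)x,y\rangle\big|\le\frac{24}{\gamma}\,\frac{\tau\sqrt t}{\bar g_k}\,\|x\|\|y\|.
$$

This contains [9, Theorem 1.1], where the constant is unspecified and the bound has the additional factor $1+\tau(\sqrt{m\vee n}+\sqrt t)/\bar g_k$.

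The bias of $\tilde P_k$ is governed by two numbers,
$$
b_k:=\frac1{\nu_k}\sum_{i\in\Delta_k}\mathbb E\langle\tilde P_k\theta_i,\theta_i\rangle-1,\qquad 
c_k:=\frac1{\nu_k}\sum_{i\in\Delta_k}\mathbb E\langle\tilde P_k\theta_i,\theta_{-i}\rangle .
$$
We also put
$$
T_k:=\mathbb E\tilde P_k-P_k-P_k(\mathbb E\tilde P_k-P_k)P_k,\qquad \rho_k:=\frac{\tau^2|m-n|}{\mu_k^2}.
$$

**Theorem 1.2.** *Without any assumption on the gap,*
$$
\|\mathbb E\tilde P_k-P_k\|\lesssim\frac{\tau^2(m\vee n)}{\bar g_k^2}.\tag{1.2}
$$
*If (1.1) holds, then*
$$
|c_k|\le\|T_k\|\lesssim_\gamma\frac{\nu_k\tau^2}{\bar g_k^2}+\rho_k,\tag{1.3}
$$
*and the term $\rho_k$ is necessary, since*
$$
|c_k|+\frac{\tau^2}{\bar g_k^2}\asymp_\gamma\rho_k+\frac{\tau^2}{\bar g_k^2}.\tag{1.4}
$$

Inequality (1.2) is the first assertion of [9, Theorem 1.2]. The second assertion there is that (1.1) implies
$$
\|T_k\|\le C\,\frac{\nu_k\tau^2\sqrt{m\vee n}}{\bar g_k^2},\tag{1.5}
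$$
with $C$ depending only on $\gamma$. For square matrices, (1.3) improves this by a factor $\sqrt n$.

Suppose next that $\mu_k$ is simple, say $\Delta_k=\{i\}$, and choose the sign of $\tilde\theta_i$ so that $\langle\tilde\theta_i,\theta_i\rangle\ge0$. Since $2\langle\tilde\theta_i,\theta_{\pm i}\rangle=\langle\tilde u_i,u_i\rangle\pm\langle\tilde v_i,v_i\rangle$, we have
$$
b_k=\mathbb E\langle\tilde\theta_i,\theta_i\rangle^2-1,\qquad c_k=\tfrac14\,\mathbb E\big(\langle\tilde u_i,u_i\rangle^2-\langle\tilde v_i,v_i\rangle^2\big).
$$
Thus $b_k$ is the bias parameter of [9], while $c_k$ measures how differently the noise affects the left and the right singular vector.

**Theorem 1.3.** *Assume (1.1) and $\Delta_k=\{i\}$. Then $1+b_k\ge\gamma$. For every $x\in\mathbb R^{m+n}$ and $t\ge1$, with probability at least $1-e^{-t}$,*
$$
\Big|\Big\langle\tilde\theta_i-\sqrt{1+b_k}\,\theta_i-\frac{c_k}{\sqrt{1+b_k}}\,\theta_{-i},\ x\Big\rangle\Big|\le\frac{68}{\gamma^2}\,\frac{\tau\sqrt t}{\bar g_k}\,\|x\|.
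$$

In [9, Theorem 1.3], the inequality $1+b_k\ge\gamma$ is an extra hypothesis and the term with $\theta_{-i}$ is absent. The assertion is that, for all $x$ and $t\ge1$, with probability at least $1-e^{-t}$,
$$
\big|\langle\tilde\theta_i-\sqrt{1+b_k}\,\theta_i,x\rangle\big|\le C\,\frac{\tau\sqrt t}{\bar g_k}\Big(\frac{\tau\sqrt{m\vee n}+\tau\sqrt t}{\bar g_k}+1\Big)\|x\|,\tag{1.6}
$$
with $C$ depending only on $\gamma$. Neither (1.5) nor (1.6) is true in this generality.

**Example.** Take $m=1$, $\tau=1$ and $A=4\sqrt n\,v_1'$, with $u_1=1$. Then $\bar g_1=4\sqrt n$ and $\mathbb E\|X\|\le\sqrt n$, so (1.1) holds with $\gamma=1/2$. Here $\tilde u_1=1$ and $\tilde v_1=\tilde A'/\|\tilde A\|$. By the law of large numbers, $\langle\tilde v_1,v_1\rangle\to4/\sqrt{17}$ in probability as $n\to\infty$. Hence
$$
\langle T_1\theta_1,\theta_{-1}\rangle=c_1\to\frac1{68},\qquad 
\langle\tilde\theta_1-\sqrt{1+b_1}\,\theta_1,\theta_{-1}\rangle\xrightarrow{\ \mathbb P\ }\frac12\Big(1-\frac4{\sqrt{17}}\Big).
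$$
According to (1.5) and (1.6), both quantities would be of order at most $n^{-1/2}$.

The discrepancy comes from one step in the proof of [9, Theorem 1.2]. For a column $\xi$ of $\Gamma$, the vectors $P_k\xi$ and $P_l\xi$ are treated there as independent for all $l\ne k$. For $l=-k$, however, their cross-covariance is $\pm\frac{\tau^2}2P_kJ\neq0$.

Unequal limits for the left and right overlaps are known from Benaych-Georges and Nadakuditi [2]. The term $c_k$ is also an instance of the bias caused by unequal row variances that is studied by Liu, Wang and Wang [12], since the rows of $\Gamma$ have total variance $n\tau^2$ or $m\tau^2$.

The next corollary recovers (1.5) and (1.6) whenever they are true.

**Corollary 1.4.** *Fix $\gamma$, and consider any class of triples $(A,\tau,k)$, of arbitrary dimensions, satisfying (1.1).*

*(a) Bound (1.5) holds with one constant $C$ for the whole class if and only if, for some $C'$, throughout the class*
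$$|m-n|\le C'\nu_k\sqrt{m\vee n}\;\mu_k^2/\bar g_k^2.$$

*(b) Suppose that $\nu_k=1$ throughout the class. Bound (1.6) holds with one constant $C$ for the whole class if and only if, for some $C'$, throughout the class*
$$|m-n|\le C'\mu_k^2/(\tau\bar g_k).$$

Both conditions hold if $|m-n|\lesssim\sqrt{m\vee n}$. Both fail if $n=2m\to\infty$, $\nu_k=1$ and $\mu_k\asymp\tau\sqrt n$, so the failure is not special to $m=1$.

For general $m,n$, it is enough to replace the common factor $\sqrt{1+b_k}$ by the two factors
$$
\alpha_k^u:=\frac{1+b_k+c_k}{\sqrt{1+b_k}},\qquad\alpha_k^v:=\frac{1+b_k-c_k}{\sqrt{1+b_k}}.
$$
Indeed, the error vector in Theorem 1.3 equals
$$
\frac1{\sqrt2}\binom{\tilde u_i-\alpha_k^uu_i}{\tilde v_i-\alpha_k^vv_i}.
$$
A union bound over its $m+n$ coordinates, with $t=2\log(m+n)$, gives the corrected componentwise estimate.

**Corollary 1.5.** *In the setting of Theorem 1.3, with probability at least $1-\frac1{m+n}$,*
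$$
\|\tilde u_i-\alpha_k^uu_i\|_\infty\vee\|\tilde v_i-\alpha_k^vv_i\|_\infty\lesssim_\gamma\sqrt{\frac{\log(m+n)}{m\vee n}}.
$$

The two-sample bias correction proposed in [9] also works once it is applied to each side separately, as in [15]. Let $\tilde u^1,\tilde u^2$ be independent copies of $\tilde u_i$, and set
$$
\hat\alpha:=|\langle\tilde u^1,\tilde u^2\rangle|^{1/2}\vee\frac\gamma2,\qquad\hat u:=\tilde u^1/\hat\alpha .
$$
The sign convention affects only the overall sign of $\hat u$.

**Corollary 1.6.** *In the setting of Theorem 1.3, for every $x\in\mathbb R^m$ and $t\ge1$, with probability at least $1-e^{-t}$,*
$$
|\langle\hat u-u_i,x\rangle|\lesssim_\gamma\frac{\tau\sqrt t}{\bar g_k}\|x\|.
$$
*The same holds for the analogous estimator of $v_i$.*

## 2. Proofs of the main results

We replace $\tilde P_k$ by a smooth function of $\tilde B$, which is globally Lipschitz in $X$ and therefore concentrates. Reflections then identify $(\mathbb E\tilde P_k)P_k$ exactly, and the remaining block of $\mathbb E\tilde P_k$ is controlled by the concentration bound itself. One integration by parts gives the size of $c_k$.

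These devices have precedents. Spectral projectors are represented as smooth matrix functions by Koltchinskii [7] and by Koltchinskii and Zhilova [10]. Sign changes are used to diagonalize an expected projector by Fan et al. [5]. Gaussian integration by parts for spectral functions of rectangular matrices, with a resulting term in $|m-n|$, appears in Candès et al. [4]. The passage from projectors to vectors is a variant of the one in [8, 9].

We use the following textbook facts.

* *Gaussian concentration* [13, Proposition 5.34]. If $\varphi:\mathbb R^{m\times n}\to\mathbb R$ is $L$-Lipschitz for $\|\cdot\|_2$, then $\mathbb P\{\varphi(X)-\mathbb E\varphi(X)>L\tau\sqrt{2s}\}\le e^{-s}$ for all $s>0$.
* *Size of the noise.* $\mathbb E\|X\|\asymp(\mathbb E\|X\|^2)^{1/2}\asymp\tau\sqrt{m\vee n}$. The upper bounds follow from $\mathbb E\|X\|\le\tau(\sqrt m+\sqrt n)$ [13, Theorem 5.32] and concentration. The lower bounds follow by considering one row or column.
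* *Weyl's inequality* [3, Corollary III.2.6]. The ordered eigenvalues of $\tilde B$ and $B$ differ by at most $\|\Gamma\|=\|X\|$.
* *The Daleckii–Krein formula* [3, Theorem V.3.3]. For $f\in C^1(\mathbb R)$, the derivative of $S\mapsto f(S)$ at a symmetric matrix with spectral decomposition $\sum_\lambda\lambda Q_\lambda$, in a symmetric direction $H$, is $\sum_{\lambda,\eta}f^{[1]}(\lambda,\eta)Q_\lambda HQ_\eta$. Here $f^{[1]}(\lambda,\eta)=\frac{f(\lambda)-f(\eta)}{\lambda-\eta}$, extended by continuity to $\lambda=\eta$.

From now on $k$ is fixed and omitted from the notation. We write $g:=\bar g_k$, $P_-:=P_{-k}$ and $M:=\mathbb E\tilde P$. We begin with two deterministic lemmas, of which the first is classical (see [6]).

**Lemma 2.1.** *If $f:\mathbb R\to\mathbb R$ is $L$-Lipschitz and $S_1,S_2$ are symmetric, then $\|f(S_1)-f(S_2)\|_2\le L\|S_1-S_2\|_2$.*

*Proof.* Let $(x_i)$ and $(y_j)$ be orthonormal eigenbases of $S_1$ and $S_2$, with eigenvalues $\lambda_i$ and $\eta_j$. Then
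$$
|\langle(f(S_1)-f(S_2))x_i,y_j\rangle|=|f(\lambda_i)-f(\eta_j)|\,|\langle x_i,y_j\rangle|\le L\,|\langle(S_1-S_2)x_i,y_j\rangle|.
$$
Square and sum over $i,j$. ∎

**Lemma 2.2.** *Every unit vector $z$ in the range of $\tilde P$ satisfies*
$$
\|P^\perp z\|\le\frac{2\|X\|}g,\qquad\|Pz\|^2-\|P_-z\|^2\ge1-\frac{2\|X\|}g .
$$

*Proof.* Let $W:=P^\perp+P_-$. On the eigenspace of $B$ with eigenvalue $\lambda$, it acts as $0$ if $\lambda=\mu$, as $2$ if $\lambda=-\mu$, and as $1$ otherwise. In each case this number is at most $|\lambda-\mu|/g$. Hence, by Weyl's inequality,
$$
g\|Wz\|\le\|(B-\mu I)z\|\le\|(\tilde B-\mu I)z\|+\|\Gamma z\|\le2\|X\|.
$$
Both $\|P^\perp z\|$ and $\langle Wz,z\rangle=1-\|Pz\|^2+\|P_-z\|^2$ are at most $\|Wz\|$. ∎

**Proof of Theorem 1.1.** Put
$$
\varepsilon:=\frac{\tau}{\gamma g},\qquad\delta:=\Big(1-\frac\gamma2\Big)\frac g2,\qquad\Omega:=\{\|X\|\le\delta\},\qquad p:=\mathbb P(\Omega^c).
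$$
Since $\delta-\mathbb E\|X\|\ge\gamma g/4$, Gaussian concentration gives
$$
p\le e^{-1/(32\varepsilon^2)}\le1\wedge32\varepsilon^2\le6\varepsilon.\tag{2.1}
$$
Choose a smooth $f:\mathbb R\to[0,1]$ with $f(\lambda)=1$ for $|\lambda-\mu|\le\delta$ and $f(\lambda)=0$ for $|\lambda-\mu|\ge g/2$. As $g/2-\delta=\gamma g/4$, we may take its Lipschitz constant to be at most $5/(\gamma g)$.

Let $F:=f(\tilde B)$. On $\Omega$, Weyl's inequality places the $\tilde\sigma_i$, $i\in\Delta$, within $\delta$ of $\mu$, and all other eigenvalues of $\tilde B$ at distance at least $g-\delta>g/2$ from $\mu$. Also, $F$ and $\tilde P$ always lie between $0$ and $I$. Therefore
$$
F=\tilde P\ \text{ on }\Omega,\qquad\|\mathbb EF-M\|\le p.\tag{2.2}
$$

Let $\|x\|=\|y\|=1$ and $s:=9t/4$, so that the claimed bound is $16\varepsilon\sqrt s$. If $32\varepsilon^2s>1$, it follows from $\|\tilde P-M\|\le1$. Otherwise $p\le e^{-s}$ by (2.1). By Lemma 2.1, the function $X\mapsto\langle Fx,y\rangle$ is $5\sqrt2/(\gamma g)$-Lipschitz, so
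$$
\mathbb P\big\{|\langle(F-\mathbb EF)x,y\rangle|>10\varepsilon\sqrt s\big\}\le2e^{-s}.
$$
By (2.2), outside an event of probability at most $3e^{-s}\le e^{-t}$,
$$
|\langle(\tilde P-M)x,y\rangle|\le10\varepsilon\sqrt s+p\le16\varepsilon\sqrt s.\qquad∎
$$

**Proof of Theorem 1.2.** Assume (1.1) until the last paragraph, and keep the notation of the preceding proof. We first determine $M$ on the range of $P$.

**Lemma 2.3.** *For every $i\in\Delta$, we have $M\theta_i=(1+b)\theta_i+c\,\theta_{-i}$.*

*Proof.* Let $U,V$ be orthogonal matrices with $UAV'=A$, and let $R:=\operatorname{diag}(U,V)$. The matrix $U\tilde AV'$ has the law of $\tilde A$, and its projector is $R\tilde PR'$. Hence $R$ commutes with $M$.

Take $U=I_m-2u_i\otimes u_i$ and $V=I_n-2v_i\otimes v_i$. The eigenspace of $R$ for the eigenvalue $-1$ is spanned by $\theta_i$ and $\theta_{-i}$, so $M\theta_i$ is a combination of these two vectors. Next, for $j\in\Delta$, let $U$ exchange $u_i,u_j$ and let $V$ exchange $v_i,v_j$, both fixing the orthogonal complements. This shows that the two coefficients do not depend on $i$. By the definitions of $b$ and $c$, they equal $1+b$ and $c$. ∎

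Thus $PMP=(1+b)P$ and $P^\perp MP=cJP$, which gives
$$
T=M-PMP=c(JP+PJ)+P^\perp MP^\perp,\qquad\|T\|\ge\|P^\perp TP\|=|c|.
$$
To bound the positive semidefinite block $P^\perp MP^\perp$, take a unit vector $x$ with $Px=0$. For $i\in\Delta$, the variable $\langle\tilde P\theta_i,x\rangle$ has mean $c\langle\theta_{-i},x\rangle$. Its variance is $\lesssim\varepsilon^2$, by integrating the tail bound of Theorem 1.1. Hence
$$
\mathbb E\|P\tilde Px\|^2=\sum_{i\in\Delta}\mathbb E\langle\tilde P\theta_i,x\rangle^2\lesssim\nu\varepsilon^2+c^2 .
$$
On $\Omega$, Lemma 2.2 gives $\|P\tilde Px\|^2\ge\frac\gamma2\|\tilde Px\|^2$. Using (2.1), we get
$$
\langle Mx,x\rangle=\mathbb E\|\tilde Px\|^2\le\frac2\gamma\,\mathbb E\|P\tilde Px\|^2+p\lesssim_\gamma\nu\varepsilon^2+c^2 .
$$
Since $|c|\le1$, we conclude that
$$
|c|\le\|T\|\lesssim_\gamma\nu\varepsilon^2+|c|.\tag{2.3}
$$

The size of $c$ follows from an exact identity. Put $h(\lambda):=f(\lambda)/\lambda$, with $h(0):=0$. Since $f$ vanishes on $(-\infty,\mu/2]$, we have $0\le h\le2/\mu$.

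**Lemma 2.4.** *The matrix $K:=B\,\mathbb EF+\frac{\tau^2(n-m)}2\,J\,\mathbb Eh(\tilde B)$ is symmetric.*

*Proof.* Let $Q_\lambda$ be the orthogonal projector onto $\ker(\tilde B-\lambda I)$. Write $\Gamma=\sum_{i,j}X_{ij}H_{ij}$, where $H_{ij}:=\Lambda(e_i\otimes e_j)$ and $e_i\in\mathbb R^m$, $e_j\in\mathbb R^n$ are the coordinate vectors. As a function of $X$, the matrix $F$ is bounded and Lipschitz, so $\mathbb E(X_{ij}F)=\tau^2\,\mathbb E(\partial F/\partial X_{ij})$. By the Daleckii–Krein formula,
$$
\mathbb E(\Gamma F)=\tau^2\,\mathbb E\sum_{\lambda,\eta}f^{[1]}(\lambda,\eta)\Big(\sum_{i,j}H_{ij}Q_\lambda H_{ij}\Big)Q_\eta.\tag{2.4}
$$
For a symmetric matrix $S$ with blocks $S_{11},S_{12},S_{21},S_{22}$, direct multiplication gives
$$
\sum_{i,j}H_{ij}SH_{ij}=\begin{pmatrix}\operatorname{tr}(S_{22})I_m&S_{12}\\S_{21}&\operatorname{tr}(S_{11})I_n\end{pmatrix}
=\frac12\Big(\operatorname{tr}(S)I+S-JSJ-\operatorname{tr}(JS)J\Big).
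$$
Take $S=Q_\lambda$. Since $JQ_\lambda J=Q_{-\lambda}$, each of the first three terms, multiplied by $Q_\eta$, is a multiple of $Q_\eta$. Their contribution to (2.4) is therefore symmetric.

For the fourth term, $\operatorname{tr}(JQ_\lambda)=\operatorname{tr}(Q_\lambda JQ_\lambda)=\operatorname{tr}(JQ_{-\lambda}Q_\lambda)=0$ when $\lambda\ne0$. Consequently $\operatorname{tr}(JQ_0)=\operatorname{tr}J=m-n$. As $f^{[1]}(0,\eta)=h(\eta)$, this term contributes $\frac{\tau^2(n-m)}2J\,\mathbb Eh(\tilde B)$.

So $K$ differs by a symmetric matrix from $B\,\mathbb EF+\mathbb E(\Gamma F)=\mathbb E(\tilde Bf(\tilde B))$, which is itself symmetric. ∎

Average the equalities $\langle K\theta_i,\theta_{-i}\rangle=\langle K\theta_{-i},\theta_i\rangle$ over $i\in\Delta$. Since $B\theta_{\pm i}=\pm\mu\theta_{\pm i}$ and $J\theta_{\pm i}=\theta_{\mp i}$, we obtain
$$
\frac1\nu\sum_{i\in\Delta}\langle(\mathbb EF)\theta_i,\theta_{-i}\rangle=\frac{\tau^2(n-m)}{4\mu^2}\,\mathbb Ew,\qquad w:=\frac\mu\nu\operatorname{tr}\big(h(\tilde B)(P-P_-)\big).
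$$
By (2.2), the left side is within $p$ of $c$. We always have $|w|\le2$. On $\Omega$, Lemma 2.2 and the bound $\tilde\sigma_i\le3\mu/2$ give
$$
w=\frac1\nu\sum_{i\in\Delta}\frac\mu{\tilde\sigma_i}\big(\|P\tilde\theta_i\|^2-\|P_-\tilde\theta_i\|^2\big)\ge\frac\gamma3 .
$$
Hence $\gamma/3-3p\le\mathbb Ew$ and $|\mathbb Ew|\le2$, so
$$
\frac\rho4\Big(\frac\gamma3-3p\Big)-p\le|c|\le\frac\rho2+p .
$$
Now $\rho\le\tau^2(m\vee n)/g^2\lesssim1$ and $p\le32\varepsilon^2$. This proves (1.4), and (1.3) then follows from (2.3).

It remains to prove (1.2). If $\mathbb E\|X\|>g/4$, then $\|M-P\|\le1\lesssim\tau^2(m\vee n)/g^2$. Otherwise (1.1) holds with $\gamma=1/2$, and we write $M-P=bP+T$. By (1.3), $\|T\|\lesssim\tau^2(m\vee n)/g^2$. Since $\nu(1+b)=\mathbb E\operatorname{tr}(P\tilde P)$, Lemma 2.2 gives
$$
|b|=\frac1\nu\sum_{i\in\Delta}\mathbb E\|P^\perp\tilde\theta_i\|^2\le\frac{4\,\mathbb E\|X\|^2}{g^2}\lesssim\frac{\tau^2(m\vee n)}{g^2}.\qquad∎
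$$

**Proof of Theorem 1.3.** Let $a:=\langle\tilde\theta_i,\theta_i\rangle\ge0$, $a_-:=\langle\tilde\theta_i,\theta_{-i}\rangle$ and $\beta:=\sqrt{1+b}$. By Lemma 2.2 and (1.1),
$$
1\ge\beta^2=\mathbb Ea^2\ge\mathbb E(a^2-a_-^2)\ge1-\frac{2\,\mathbb E\|X\|}g\ge\gamma.\tag{2.5}
$$
Put $Z:=\tilde P-M$. Lemma 2.3 gives $Z\theta_i=a\tilde\theta_i-\beta^2\theta_i-c\,\theta_{-i}$, and so $\langle Z\theta_i,\theta_i\rangle=a^2-\beta^2$. Therefore
$$
\tilde\theta_i-\beta\theta_i-\frac c\beta\,\theta_{-i}=\frac1\beta\Big(Z\theta_i-\frac{\langle Z\theta_i,\theta_i\rangle}{a+\beta}\,\tilde\theta_i\Big).
$$
The inner product of this vector with $x$ is at most
$$
\gamma^{-1}\big(|\langle Z\theta_i,x\rangle|+|\langle Z\theta_i,\theta_i\rangle|\,\|x\|\big)
$$
in absolute value. Apply Theorem 1.1 to both terms, with $2t$ in place of $t$. The result follows because $2e^{-2t}\le e^{-t}$ and $48\sqrt2<68$. ∎

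**Proof of Corollary 1.4.** (a) By (1.3) and (1.4),
$$\|T\|+\nu\tau^2/g^2\asymp_\gamma\rho+\nu\tau^2/g^2.$$
Thus $\|T\|$ is uniformly bounded by a multiple of $\nu\tau^2\sqrt{m\vee n}/g^2$ exactly when $\rho$ is. This is the stated condition.

(b) The stated condition says that $\rho=O(\tau/g)$ uniformly over the class. By (1.4) and $\tau\lesssim g$, this is equivalent to $|c|=O(\tau/g)$. If $|c|=O(\tau/g)$, then (1.6) follows from Theorem 1.3 and the triangle inequality.

Conversely, apply (1.6) and Theorem 1.3 with $x=\theta_{-i}$ and $t=1$. Each holds with probability at least $1-e^{-1}>1/2$, so both hold at some outcome. Subtracting, and using $\tau\sqrt{m\vee n}\lesssim g$, we get $|c|\le|c|/\sqrt{1+b}=O(\tau/g)$. ∎

**Proof of Corollary 1.6.** By (2.5),
$$1+b\pm c=\mathbb E(a^2\pm aa_-)\ge\tfrac12\mathbb E(a^2-a_-^2)\ge\gamma/2.$$
Hence both $\alpha_k^u$ and $\alpha_k^v$ are at least $\gamma/2$. Write $\alpha:=\alpha_k^u$ and $\xi^l:=\tilde u^l-\alpha u_i$ for $l=1,2$. Then
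$$
\hat u-u_i=\frac{\xi^1+(\alpha-\hat\alpha)u_i}{\hat\alpha},\qquad
|\hat\alpha-\alpha|\le\frac{|\langle\tilde u^1,\tilde u^2\rangle-\alpha^2|}{\alpha}\le\frac2\gamma|\langle\xi^1,\tilde u^2\rangle|+|\langle\xi^2,u_i\rangle|.
$$
Apply Theorem 1.3, with $3t$ in place of $t$, to $\langle\xi^1,x\rangle$, to $\langle\xi^2,u_i\rangle$ and, conditionally on $\tilde u^2$, to $\langle\xi^1,\tilde u^2\rangle$. Since $\hat\alpha\ge\gamma/2$ and $3e^{-3t}\le e^{-t}$, the claim follows. The argument for $v_i$ is identical. ∎

## References

[1] J. Agterberg. Statistical inference for linear functions of eigenvectors with small eigengaps. arXiv:2308.02480.

[2] F. Benaych-Georges and R. R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. *J. Multivariate Anal.*, 111:120–135, 2012.

[3] R. Bhatia. *Matrix Analysis*. Springer, 1997.

[4] E. J. Candès, C. A. Sing-Long and J. D. Trzasko. Unbiased risk estimates for singular value thresholding and spectral estimators. *IEEE Trans. Signal Process.*, 61:4643–4657, 2013.

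[5] J. Fan, D. Wang, K. Wang and Z. Zhu. Distributed estimation of principal eigenspaces. *Ann. Statist.*, 47:3009–3031, 2019. arXiv:1702.06488.

[6] F. Kittaneh. On Lipschitz functions of normal operators. *Proc. Amer. Math. Soc.*, 94:416–418, 1985.

[7] V. Koltchinskii. Asymptotically efficient estimation of smooth functionals of covariance operators. arXiv:1710.09072.

[8] V. Koltchinskii and K. Lounici. Asymptotics and concentration bounds for bilinear forms of spectral projectors of sample covariance. arXiv:1408.4643.

[9] V. Koltchinskii and D. Xia. Perturbation of linear forms of singular vectors under Gaussian noise. arXiv:1506.02764. All comments on this paper refer to the arXiv version.

[10] V. Koltchinskii and M. Zhilova. Efficient estimation of smooth functionals in Gaussian shift models. arXiv:1810.02767.

[11] G. Li, C. Cai, H. V. Poor and Y. Chen. Minimax estimation of linear functions of eigenvectors in the face of small eigen-gaps. arXiv:2104.03298.

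[12] F. Liu, K. Wang and W. Wang. Geometric bias in eigenspace perturbation under random heterogeneous noise. arXiv:2606.11263.

[13] R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.

[14] K. Wang. Analysis of singular subspaces under random perturbations. arXiv:2403.09170.

[15] D. Xia and F. Zhou. The sup-norm perturbation of HOSVD and low rank tensor denoising. arXiv:1707.01207.
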